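\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\partial\Omega}
\newcommand{\cOm}{\overline\Omega}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbb}{\mathbb{B}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\lp}{\mathfrak{p}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\vol}{\operatorname{vol}}
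\newcommand{\cost}{\operatorname{cost}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}
\title{Volume Approximations of Pseudoconvex Domains in $\C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gupta showed that Fefferman's hypersurface measure governs the best volume approximation of a $\cont^4$-smooth strongly pseudoconvex domain in $\C^2$ by polyhedra, and conjectured a formula in higher dimensions. We prove this formula in every dimension, for $\cont^2$-smooth boundaries, and for weakly pseudoconvex domains. We also prove it for the analytic polyhedra cut out by the Bergman kernel of a smooth bounded pseudoconvex domain that is convex or of finite type. With a Kohn weight in the kernel, it holds on every smooth bounded pseudoconvex domain.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
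Let $\Om\subset\C^d$, $d\geq2$, be a bounded pseudoconvex domain with a $\cont^2$-smooth defining function $\rho$, and let $s$ be the Euclidean surface measure on $\bOm$. Fefferman's hypersurface measure \cite{Fe79}, in the normalization of \cite{Ba06}, is
\[
\sigma_\Om=4^{\frac d{d+1}}M(\rho)^{\frac1{d+1}}\frac{s}{|\nabla\rho|},
\qquad
M(\rho)=-\det\begin{pmatrix}\rho&\rho_{\bar z_k}\\ \rho_{z_j}&\rho_{z_j\bar z_k}\end{pmatrix}.
\]
It is independent of $\rho$, and its density vanishes exactly where the Levi form degenerates.

The counterpart of $\sigma_\Om$ in convex geometry is Blaschke's affine surface area. If a smooth strongly convex body in $\rl^d$ has affine surface area $\mathcal A$, then its best approximation by circumscribed polyhedra with $n$ facets has a volume error asymptotic to a dimensional constant times $\mathcal A^{(d+1)/(d-1)}n^{-2/(d-1)}$. This is a theorem of Gruber \cite{Gr}. Ludwig \cite{Lu} treated polyhedra in arbitrary position, and B\"or\"oczky \cite{Bo} showed that the curvature may be allowed to vanish.

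Barrett \cite{Ba06} asked for holomorphic versions of such results, and Gupta \cite{Gu} found a setting in which they hold. Given $f\in\cont(\cOm\times\bOm)$, let $\mathcal P_n(f)$ consist of those sets
\begin{equation}\label{eq_poly}
\{z\in\Om:|f(z,w^j)|>\de_j,\ j=1,\dots,n\},\qquad w^j\in\bOm,\ \de_j>0,
\end{equation}
that are relatively compact in $\Om$. She proved that if $\Om\subset\C^2$ is $\cont^4$-smooth and strongly pseudoconvex, and $f$ is modelled on the Levi polynomial, then the infimum of $\vol(\Om\setminus P)$ over $\mathcal P_n(f)$ is asymptotic to $\frac12l_{\rm kor}(\int_{\bOm}\sigma_\Om)^{3/2}n^{-1/2}$, for a universal constant $l_{\rm kor}$. She conjectured the corresponding formula in $\C^d$, and proposed the Bergman kernel as a way to go beyond strong pseudoconvexity.

The later work that we know of concerns neighbouring problems. For strongly $\C$-convex domains and a different class of polyhedra, built from complex tangent hyperplanes, Gupta obtained an error asymptotic to a multiple of $n^{-1/d}$. This result is described by Athreya, Gupta and Yogeshwaran \cite{AGY}, who study its random analogue. Di Marco and Iacobelli \cite{DI} have determined the asymptotics of optimal quantization in Carnot groups, a problem with the same scaling but no covering constraint.

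Our first theorem proves Gupta's conjecture. It asks only for the regularity that is used to define $\sigma_\Om$, and it allows the Levi form to degenerate. Let $\mathcal P_n^*(f)\supset\mathcal P_n(f)$ be the class of relatively compact subsets of $\Om$ that are unions of components of a set \eqref{eq_poly}.

\begin{theorem}\label{thm_main}
There is a constant $l_d>0$, depending only on $d$, with the following property. Let $\Om\Subset\C^d$ be a $\cont^2$-smooth pseudoconvex domain, and let $\lp$ be the Levi polynomial of a defining function. Let $f\in\cont(\cOm\times\bOm)$ satisfy
\begin{itemize}
\item[$(i)$] $f(z,w)=0$ exactly when $z=w$;
\item[$(ii)$] $f(z,w)=a(w)\lp(z,w)+o\big(|\lp(z,w)|+|z-w|^2\big)$ uniformly as $|z-w|\to0$, where $a$ is continuous and has no zeros;
\item[$(iii)$] $|f(z,w)|\geq c\operatorname{dist}(z,\bOm)$ for some $c>0$.
\end{itemize}
Then, both for $\mathcal P_n=\mathcal P_n(f)$ and for $\mathcal P_n=\mathcal P_n^*(f)$,
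\begin{equation}\label{eq_main}
\inf\{\vol(\Om\setminus P):P\in\mathcal P_n\}\sim
4^{-\frac{d-1}d}\,l_d\left(\int_{\bOm}\sigma_\Om\right)^{\frac{d+1}d}\frac1{n^{1/d}}
\qquad\text{as } n\to\infty.
\end{equation}
\end{theorem}

Such functions $f$ exist on every $\Om$ as above, and $(iii)$ follows from $(i)$ and $(ii)$ when $\Om$ is strongly pseudoconvex (see Section \ref{sec_prelim}). The hypotheses of \cite[Theorem 1.1]{Gu} therefore imply ours, and $l_2=l_{\rm kor}$.

The function $f$ need not be holomorphic in $z$. Our second theorem is about analytic polyhedra in the classical sense. Let $\Om$ be $\cont^\infty$-smooth and let $\varphi\in\cont^\infty(\cOm)$ be real. Write $\Pj$ for the Bergman projection of $L^2(\Om,e^{-\varphi})$ and $K$ for its kernel. We assume that
\begin{equation}\label{eq_reg}
\Pj\ \text{is bounded on the Sobolev space}\ W^{d+1}(\Om).
\end{equation}
Then $K$ extends continuously to $\Om\times\cOm$, so $K(\cdot,w)$ is a holomorphic function for each $w\in\bOm$. Condition \eqref{eq_reg} holds with $\varphi=0$ if $\Om$ is pseudoconvex of finite type, or has a defining function that is plurisubharmonic on the boundary, as convex domains do; see \cite{BS}. By a theorem of Kohn (\cite{Ko}, \cite[\S6.1]{CS}), it holds on \emph{every} smooth bounded pseudoconvex domain if $\varphi$ is a large multiple of $|z|^2$.

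\begin{theorem}\label{thm_berg}
Let $\Om\Subset\C^d$ be a $\cont^\infty$-smooth pseudoconvex domain, and assume \eqref{eq_reg}. Then \eqref{eq_main} holds for the class $\mathcal P_n$ of relatively compact subsets of $\Om$ that are unions of components of a set
\[
\{z\in\Om:|K(z,w^j)|<M_j,\ j=1,\dots,n\},\qquad w^j\in\bOm,\ M_j>0.
\]
\end{theorem}

As in the convex case \cite{GG}, nearly optimal polyhedra also determine how the measure is distributed.

\begin{cor}\label{cor_equi}
In either theorem, let $P_n\in\mathcal P_n$ be such that $\vol(\Om\setminus P_n)$ is asymptotic to the right-hand side of \eqref{eq_main}. Then the empirical measure of the points $w^1,\dots,w^n$ defining $P_n$, and the normalized Lebesgue measure on $\Om\setminus P_n$, both converge weakly to $\sigma_\Om/\sigma_\Om(\bOm)$.
\end{cor}

Some questions remain open. We do not find the value of $l_d$. We do not know whether the passage to components can be avoided in Theorem \ref{thm_berg} on weakly pseudoconvex domains. Nor do we treat the unweighted kernel when \eqref{eq_reg} fails, as it does on some worm domains \cite{Ba92}.

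The model problem on the Siegel domain and the language of cuts come from \cite{Gu}. There, the model is transferred to $\Om$ by a contact transformation, which costs derivatives. We use the model only at the scale of the cuts, and fill the boundary with small balls by a ``Swiss cheese'' packing in the manner of \cite{LL}. The main difficulty in Theorem \ref{thm_berg} is that no asymptotic formula for $K$ is available near general weakly pseudoconvex points. We use the pluricomplex Green function in its place.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec_prelim} fixes notation, and Section \ref{sec_tech} describes small cuts. The constant $l_d$ is defined in Section \ref{sec_model}. Section \ref{sec_local} gives matching bounds over the strongly pseudoconvex part of the boundary, and Section \ref{sec_weak} shows that the remaining part is negligible. The results above are deduced in Section \ref{sec_proofs}. The appendix establishes the boundary properties of $K$ that we need.

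\section{Preliminaries}\label{sec_prelim}
Throughout, $\Om$ is bounded, $\cont^2$-smooth and pseudoconvex. The letters $c,C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cX\leq Y\leq CX$. We use the following notation.
\begin{itemize}
\item $\bbb(z;r)$ is a Euclidean ball, and $h(z)=\operatorname{dist}(z,\bOm)$.
\item $\pi$ is the nearest point projection to $\bOm$. It is $\cont^1$-smooth near $\bOm$.
\item $\rho$ is a $\cont^2$-smooth defining function equal to the signed distance near $\bOm$.
\item $H_p(u,v)=\sum\rho_{z_j\bar z_k}(p)u_j\bar v_k$. Its eigenvalues on the complex tangent space at $p\in\bOm$ are $0\leq\lam_1\leq\dots\leq\lam_{d-1}$, and their product is $\lam(p)$.
\item $\Gamma=\{p\in\bOm:\lam(p)>0\}$. This set is nonempty because $\Om$ is bounded.
\item $\mu=\lam^{1/(d+1)}s$. Since $M(\rho)=\lam/4$ on $\bOm$, we have $\sigma_\Om=4^{(d-1)/(d+1)}\mu$.
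\item $\cl(z,w)=\sum\rho_{z_j}(w)(z_j-w_j)$, and the Levi polynomial is
\[
\lp(z,w)=\cl(z,w)+\tfrac12\sum\rho_{z_jz_k}(w)(z_j-w_j)(z_k-w_k).
\]
\item $q(z,w)=|\cl(z,w)|+|z-w|^2\asymp|\lp(z,w)|+|z-w|^2$.
\item For $w\in\bOm$, $Q(w,r)$ and $\widehat Q(w,r)$ are the sets where $q(\cdot,w)\leq r$ in $\bOm$ and in $\Om$, respectively.
\end{itemize}
The function $q$ is the usual nonisotropic quasi-metric on $\cOm$: it is symmetric and satisfies the triangle inequality, up to constant factors. For $w\in\bOm$, $z\in\cOm$ near $\bOm$, and $r\leq1$,
\begin{equation}\label{eq_balls}
q(z,w)\asymp h(z)+q(\pi z,w),\qquad s(Q(w,r))\asymp r^d,\qquad\vol\widehat Q(w,r)\asymp r^{d+1}.
\end{equation}
A change of defining function multiplies $\lp$ by a positive continuous function of $w$, up to an error $O(|z-w||\cl|)=o(q)$. We may thus use our $\rho$ in condition $(ii)$.

Let $v$ be the component of $z-w$ in the complex tangent space at $w$. Near the diagonal of $\cOm\times\bOm$ we have $q\asymp|\lp|+|v|^2$, and Taylor's formula gives
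\begin{equation}\label{eq_taylor}
-2\rea\lp(z,w)=h(z)+H_w(v,v)+o(q(z,w)).
\end{equation}
Consequently,
\begin{equation}\label{eq_levi}
|\lp(z,w)|\asymp q(z,w)\quad\text{for $w$ in a compact subset of $\Gamma$ and $z\in\cOm$ near $w$.}
\end{equation}
This shows that $(iii)$ is automatic when $\Gamma=\bOm$. In general, since $H_w(v,v)\geq0$, \eqref{eq_taylor} shows that $(i)$--$(iii)$ are satisfied by
\[
f(z,w)=\max\{-2\rea\lp(z,w),h(z)\}+|z-w|^3-2i\ima\lp(z,w).
\]

The next definition lets us treat the two theorems together.

\begin{definition}
A \emph{gauge} is a continuous function $F:\Om\times\bOm\to(0,\infty]$ such that
\begin{itemize}
\item[(G1)] $F(z,w)\geq c\,h(z)$;
\item[(G2)] $\inf_zF(z,w)=0$ for each $w$;
\item[(G3)] $F$ has a positive lower bound near each pair of distinct boundary points of which at least one is in $\Gamma$;
\item[(G4)] $F(z,w)/|2\lp(z,w)|\to b(p)$ as $(z,w)\to(p,p)$, for each $p\in\Gamma$, where $b$ is positive and continuous on $\Gamma$.
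\end{itemize}
The \emph{cut} with \emph{source} $w$ and \emph{size} $\de$ is $C(w,\de)=\{z\in\Om:F(z,w)\leq\de\}$. A \emph{polyhedron} is a set $P\Subset\Om$, given with a list of $N(P)$ cuts, that is a union of components of the complement of these cuts in $\Om$. It is \emph{full} if it equals that complement.
\end{definition}

In Theorem \ref{thm_main}, $F=|f|$ is a gauge by \eqref{eq_levi}. In Theorem \ref{thm_berg}, $F=|K|^{-1/(d+1)}$ is a gauge by Lemma \ref{lem_gauge}. It is convenient to put a price on cuts instead of fixing their number. For $t>0$ and a finite family $\fam$ of cuts, we set
\[
\cost_t\fam=\vol\Big(\bigcup\fam\Big)+t^{d+1}\#\fam.
\]

Finally, let $\Sg=\{z\in\C^d:\ima z_d>|z_1|^2+\dots+|z_{d-1}|^2\}$ be the Siegel domain, and $\bbh=\C^{d-1}\times\rl$ the Heisenberg group. We identify $\overline\Sg$ with $\bbh\times[0,\infty)$ by writing $z=(\zeta,x+i|\zeta|^2+ih)$. This preserves volume. For $z=(\zeta,x,h)\in\overline\Sg$ and $w=(\omega,u)\in\bbh=\partial\Sg$, put
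\[
f_\Sg(z,w)=x-u+2\ima\sum\zeta_j\bar\omega_j+i\big(h+|\zeta-\omega|^2\big).
\]
The restriction of $|f_\Sg|^{1/2}$ to $\bbh\times\bbh$ is the Kor\'anyi metric.

\section{Some Lemmas on Small Cuts}\label{sec_tech}
In this section and in Section \ref{sec_local}, $F$ is any gauge. The first lemma plays the role of \cite[Lemma 3.1]{Gu}.

\begin{lemma}\label{lem_size}
If $P_k$ are polyhedra with $\vol(\Om\setminus P_k)\to0$, then the largest size of a cut of $P_k$ tends to $0$.
\end{lemma}
\begin{proof}
Fix $\de>0$. By (G2) and continuity, the cuts $C(w,\de)$ with $w$ near a given boundary point contain a common ball. By compactness, $\inf_w\vol C(w,\de)>0$.
\end{proof}

\begin{lemma}\label{lem_shape}
Let $V\subset\C^d$ be open, with $\overline V\cap\bOm\subset\Gamma$. If $\de$ is small, and either $w\in V$ or $C(w,\de)$ meets $V$, then
\[
\widehat Q(w,c\de)\subset C(w,\de)\subset\widehat Q(w,C\de).
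\]
\end{lemma}
\begin{proof}
Consider pairs $(z,w)$ with an entry in a small neighbourhood of $\overline V$. By (G4), \eqref{eq_levi} and compactness, there is a $\tau>0$ such that $F\asymp q$ for those pairs with $|z-w|<\tau$. For the others, $F$ has a positive lower bound by (G1) and (G3). The inclusions follow.
\end{proof}

For each $p\in\bOm$, choose unitary coordinates centred at $p$ in which $\partial\rho(p)=\frac i2dz_d$ and $H_p$ is diagonal on $\{z_d=0\}$. For $z\in\cOm$ near $p$ and $y=\pi z$, define
\[
\Phi_p(z)=\big(\sqrt{\lam_1}\,y_1,\dots,\sqrt{\lam_{d-1}}\,y_{d-1},\ 2\ima\lp(y,p),\ h(z)\big)\in\overline\Sg,
\]
where $\lam_j=\lam_j(p)$. Without the factors $\sqrt{\lam_j}$, this map has derivative the identity at $p$, and its derivative has a modulus of continuity independent of $p$. It is then a $\cont^1$ chart on a neighbourhood of uniform size, in which
\begin{equation}\label{eq_chart}
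q(z,p)\asymp|y_1|^2+\dots+|y_{d-1}|^2+|\ima\lp(y,p)|+h(z).
\end{equation}

\begin{lemma}\label{lem_blow}
As $t\to0$, uniformly for $p,w\in\bOm$ and $z\in\cOm$ with $q(z,p)\leq t$ and $q(w,p)\leq t$,
\[
-2i\lp(z,w)=f_\Sg(\Phi_pz,\Phi_pw)+o(t).
\]
\end{lemma}
\begin{proof}
In the coordinates at $p$, both $|z|$ and $|w|$ are $O(\sqrt t)$. Expand $\rho_{z_j}(w)$ to first order at $p$, and replace $\rho_{z_jz_k}(w)$ by $\rho_{z_jz_k}(p)$. The second derivatives of $\rho$ are uniformly continuous, so
\[
\lp(z,w)=\lp(z,p)-\lp(w,p)+H_p(z-w,w)+o(t).
\]
Also, $-2\rea\lp(z,p)=h(z)+H_p(z,z)+o(t)$, and likewise for $w$. Hence
\begin{align*}
-2\rea\lp(z,w)&=h(z)+H_p(z-w,z-w)+o(t),\\
2\ima\lp(z,w)&=2\ima\lp(z,p)-2\ima\lp(w,p)+2\ima H_p(z,w)+o(t).
\end{align*}
Since $z_d$ and $w_d$ are $O(t)$, these coordinates may be dropped inside $H_p$. Since $z-\pi z=(0,\dots,0,ih(z))+O(t^{3/2})$, we may replace $z$ by $\pi z$ in $H_p$ and in $\ima\lp(z,p)$.
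\end{proof}

\section{Approximating the Model Domain}\label{sec_model}
The \emph{model cuts} are $C_\Sg(w,\de)=\{z\in\overline\Sg:|f_\Sg(z,w)|\leq\de\}$, $w\in\bbh$. By translation and dilation, such a cut has volume $V_d\de^{d+1}$ for a constant $V_d>0$. Its vertical projection to $\bbh$ equals its intersection with $\bbh$, which is the Kor\'anyi ball of radius $\sqrt\de$ about $w$. Let $B_R=C_\Sg(0,R)\cap\bbh$. Its Lebesgue measure is $|B_R|=|B_1|R^d$.

Let $e_A(R)$ be the infimum of $\cost_1\fam$ over all finite families $\fam$ of model cuts of size at most $A$ that cover $B_R$. We define
\begin{equation}\label{eq_kappa}
\kappa=\inf_{A\geq1}\ \liminf_{R\to\infty}\frac{e_A(R)}{|B_R|},
\qquad l_d=d\Big(\frac\kappa{d+1}\Big)^{\frac{d+1}d}.
\end{equation}

\begin{lemma}
$0<\kappa<\infty$.
\end{lemma}
\begin{proof}
For $R\geq1$, a maximal $1$-separated subset of $B_R$ has at most $CR^d$ points. The cuts of size $1$ at these points cover $B_R$, so $\kappa<\infty$. Conversely, from any covering family, Vitali's lemma selects cuts with disjoint projections whose sizes satisfy $\sum(9\de_j)^d\geq R^d$. The cost of the family is at least $\sum(1+V_d\de_j^{d+1})\geq c\sum\de_j^d\geq cR^d$.
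\end{proof}

\section{Local Estimates Via the Model Domain}\label{sec_local}
Fix a compact set $J\subset\Gamma$. In this section, constants may depend on $J$. For $p\in J$, let $t_p=t\lam(p)^{1/(d+1)}$, and let $\Theta=\Theta_{p,t}$ be $\Phi_p$ followed by the dilation
\[
(\zeta,x,h)\mapsto(\zeta/\sqrt{t_p},\,x/t_p,\,h/t_p).
\]
This map turns $\pi$ into the vertical projection. Any fixed bounded subset of $\overline\Sg$ lies in its image for small $t$. On the preimage of such a set, the following hold as $t\to0$, uniformly in $p\in J$.
\begin{itemize}
\item[$(a)$] $\Theta$ carries $\vol$ to $(1+o(1))t^{d+1}$ times Lebesgue measure on $\Sg$, and $\mu$ to $(1+o(1))t^d$ times Lebesgue measure on $\bbh$.
\item[$(b)$] If $\de=O(t)$ and $\de'=\de/(b(p)t_p)$, then
\[
\Sg\cap C_\Sg(\Theta w,\de'-o(1))\subset\Theta\big(C(w,\de)\big)\subset C_\Sg(\Theta w,\de'+o(1)).
\]
\end{itemize}
Indeed, the Jacobians at $p$ of $\Theta$ and of $\Theta|_{\bOm}$ are $\lam(p)t_p^{-d-1}$ and $\lam(p)t_p^{-d}$, which gives $(a)$. Property $(b)$ follows from (G4) and Lemmas \ref{lem_shape} and \ref{lem_blow}.

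We call $B(p,R)=\Theta_{p,t}^{-1}(B_R)\subset\bOm$ a \emph{ball}. For fixed $R$ and small $t$ it is connected. By $(a)$ and \eqref{eq_chart},
\begin{equation}\label{eq_B}
\mu(B(p,R))=(1+o(1))|B_R|t^d,\qquad Q(p,cRt)\subset B(p,R)\subset Q(p,CRt),
\end{equation}
with $c,C$ independent of $R$. Lemma \ref{lem_blow} and the Kor\'anyi triangle inequality give, for each $\gamma>0$, a $c_\gamma>0$ independent of $R$ such that, for small $t$,
\begin{equation}\label{eq_nest}
x\in B(p,R)\quad\Longrightarrow\quad Q(x,c_\gamma Rt)\subset B(p,(1+\gamma)R).
\end{equation}

\begin{lemma}\label{lem_pack}
Let $\gamma>0$, and let $\mathcal R\subset(0,\infty)$ be unbounded. There is a finite set $\mathcal R_0\subset\mathcal R$ such that, for every small $t$, there are disjoint balls $B(p_i,R_i)$, with $p_i\in J$ and $R_i\in\mathcal R_0$, that cover $J$ up to a set of $\mu$-measure at most $\gamma$.
\end{lemma}
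\begin{proof}
Take $m$ large and $\gamma'$ small. Choose $r_1>\dots>r_m$ in $\mathcal R$ with all ratios $r_{k+1}/r_k$ small compared with $c_{\gamma'}$. At stage $k=1,\dots,m$, add a maximal family of balls $B(p,r_k)$, $p\in J$, that are disjoint from each other and from the earlier ones. At some stage $k$, the added balls have total measure at most $\mu(\bOm)/m$.

Let $x\in J$ be uncovered at the end. Then $B(x,r_k)$ meets a chosen ball $B(p,r_l)$ with $l\leq k$. If $l=k$, then $x\in Q(p,Cr_kt)$. If $l<k$, then $x\in B(p,(1+\gamma')r_l)\setminus B(p,r_l)$ by \eqref{eq_nest}. By \eqref{eq_balls} and \eqref{eq_B}, the uncovered set has measure at most $C/m+C\gamma'+o(1)$.
\end{proof}

In the next lemma, it will matter that $\eta$ is independent of $J$.

\begin{lemma}\label{lem_upper}
For each $\eps\in(0,1)$ there is an $\eta>0$ with the following property. For every compact $J\subset\Gamma$ and all sufficiently small $t$, the collar
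\[
\{z\in\Om:\pi z\in J,\ h(z)\leq\eta t\lam(\pi z)^{1/(d+1)}\}
\]
is covered by a family $\fam$ of cuts with
$\cost_t\fam\leq\big((1+\eps)(\kappa+\eps)\mu(\bOm)+\eps\big)t$.
\end{lemma}
\begin{proof}
Choose $A$ so that $\mathcal R=\{R:e_A(R)<(\kappa+\eps)|B_R|\}$ is unbounded. Choose $\eta\leq1$ with $V_d((A+4\eta)^{d+1}-A^{d+1})\leq\eps$. Now fix $J$, then a small $\gamma$, then a large $R_*$. Lemma \ref{lem_pack}, applied to $\mathcal R\cap[R_*,\infty)$, gives balls $B^i=B(p_i,R_i)$.

For each $R\in\mathcal R_0$, fix model cuts $C_\Sg(w^j,\de_j)$, $\de_j\leq A$, that cover $B_R$ at a cost below $(\kappa+\eps)|B_R|$. If their sizes are increased by $2\eta$, they cover $B_R\times[0,2\eta]$. If their sizes are increased by $4\eta$, their cost grows by a factor of at most $1+\eps$. For each $i$ with $R_i=R$, take the cuts
\[
C\big(\Theta_{p_i,t}^{-1}w^j,\ b(p_i)t_{p_i}(\de_j+3\eta)\big).
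\]
By $(b)$, they cover the part of the collar over $B^i$. By $(a)$, $(b)$ and \eqref{eq_B}, their cost is at most $(1+o(1))(1+\eps)(\kappa+\eps)\mu(B^i)t$.

It remains to cover the collar over $X=J\setminus\bigcup B^i$. Take a maximal disjoint family of balls $B(x,1)$, $x\in X$. As $R_*$ is large, \eqref{eq_nest} shows that they miss every $B(p_i,R_i/(1+\gamma))$. They also lie within distance $C\sqrt t$ of $J$. Their total $\mu$-measure is therefore at most $C\gamma+o(1)$, and there are at most $C\gamma t^{-d}$ of them. By maximality, \eqref{eq_balls} and Lemma \ref{lem_shape}, the cuts of size $Ct$ at their centres cover the collar over $X$. These cuts cost at most $C\gamma t$, which is less than $\eps t/2$ for small $\gamma$.
\end{proof}

\begin{lemma}\label{lem_lower}
Let $P_t$ be polyhedra, indexed by a sequence $t\to0$, with $\vol(\Om\setminus P_t)=O(t)$. For an open set $U\subset\C^d$, let $N_U(P_t)$ be the number of cuts of $P_t$ with source in $U$. Then
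\[
\liminf_{t\to0}\frac{\vol\big(U\cap(\Om\setminus P_t)\big)+t^{d+1}N_U(P_t)}t\geq\kappa\,\mu(U\cap\bOm).
\]
\end{lemma}
\begin{proof}
Fix a compact set $J\subset\Gamma\cap U$ and a compact neighbourhood $J'$ of $J$ in $\Gamma\cap U$. Fix an open set $V\supset J'$ with $V\Subset U$ and $\overline V\cap\bOm\subset\Gamma$. We consider only the cuts of $P_t$ that meet $V$. By Lemma \ref{lem_size}, for small $t$ they obey Lemma \ref{lem_shape}, and they and their sources lie in $U$.

Fix a large $A$. Call such a cut \emph{small} if its size is at most $At$, and \emph{large} otherwise. The small cuts lie in $\{h\leq C_1At\}$. The constants $C,C_1,c$ below are independent of $A$.

\smallskip
{\bf 1.} We first replace the large cuts by a few small ones. Let $X$ be the set of points of $J'$ that lie in the projection of no small cut. Take a maximal disjoint family of balls $B(x_i,1)$, $x_i\in X$. We claim that it has at most $Ct^{-d}/A$ members. Consider the disjoint sets
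\[
T_i=\{z\in\Om:\pi z\in B(x_i,1),\ h(z)<2C_1At\}\subset V.
\]

Suppose that $T_i$ meets a large cut $C(w,\de)$. Then $B(x_i,1)\subset Q(w,C\de)$. By Vitali's lemma for $q$, there are disjoint large cuts, of sizes $\de_j$, such that the union of all these sets $Q(w,C\de)$ has area at most
\[
C\sum\de_j^d\leq\frac C{At}\sum\de_j^{d+1}\leq\frac C{At}\vol(\Om\setminus P_t)\leq\frac CA.
\]
So this case occurs for at most $Ct^{-d}/A$ indices.

Suppose that $T_i$ meets no large cut. The union of $T_i\cap\{h>C_1At\}$ and the segment $T_i\cap\pi^{-1}(x_i)$ is connected, misses all cuts, and is not relatively compact in $\Om$. It therefore misses $P_t$. Its volume is at least $cAt^{d+1}$, so this case also occurs for at most $Ct^{-d}/A$ indices. The claim follows.

Let $\fam$ consist of the small cuts and the cuts $C(x_i,Ct)$, with $C$ so large that the projections of the latter cover $X$. For large $A$, all members of $\fam$ have size at most $At$. Their projections cover $J'$, and
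\begin{equation}\label{eq_trunc}
\cost_t\fam\leq\vol\big(U\cap(\Om\setminus P_t)\big)+t^{d+1}N_U(P_t)+Ct/A.
\end{equation}

\smallskip
{\bf 2.} We now compare $\fam$ with the model. Fix $\gamma\in(0,1)$, and put $A'=1+A\max_J(b\lam^{1/(d+1)})^{-1}$. Apply Lemma \ref{lem_pack} to $J$ and $[R_*,\infty)$, where $R_*$ is large in terms of $A$ and $\gamma$. Put $R_i'=R_i/(1+\gamma)$. By \eqref{eq_kappa}, we may assume that $e_{A'}(R_i')\geq(1-\gamma)\kappa|B_{R_i'}|$.

Let $\fam_i$ consist of the members of $\fam$ whose projections meet $B(p_i,R_i')$. These projections cover $B(p_i,R_i')$, since this ball lies in $J'$ for small $t$. They are contained in $B(p_i,R_i)$ by \eqref{eq_nest}. Hence cuts from different families $\fam_i$ are disjoint.

By $(b)$, the image under $\Theta_{p_i,t}$ of a member of $\fam_i$ lies in a model cut of size at most $A'$, whose volume exceeds that of the image by $o(1)$. These model cuts cover $B_{R_i'}$. Their total excess volume is $o(1)\#\fam_i$, so $(a)$ gives
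\[
\cost_t\fam_i\geq(1-o(1))\,t^{d+1}e_{A'}(R_i')
\geq(1-o(1))\frac{1-\gamma}{(1+\gamma)^d}\,\kappa\,\mu(B(p_i,R_i))\,t.
\]
The balls have total measure at least $\mu(J)-\gamma$. Sum over $i$, use \eqref{eq_trunc}, and let $t\to0$. Then let $\gamma\to0$, let $A\to\infty$, and let $J$ exhaust $\Gamma\cap U$.
\end{proof}

\section{Estimates Near Weakly Pseudoconvex Points}\label{sec_weak}
By (G1), any union of cuts of size $r$ has volume $O(r)$. Our task is to show that a small multiple of $r^{-d}$ such cuts suffices where $\lam$ is small.

\medskip
\noindent{\bf Cuts Modelled on the Levi Polynomial.} Here the saving comes from the length of the cuts in the direction of the least Levi eigenvalue.

\begin{lemma}\label{lem_weakf}
Let $F=|f|$, with $f$ as in Theorem \ref{thm_main}. For each $\eps>0$ there is a $\lam_0>0$ such that, for small $r$, at most $\eps r^{-d}$ cuts of size $r$ cover the intersection of $\Om$ with some neighbourhood of $W=\{p\in\bOm:\lam(p)\leq\lam_0\}$.
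\end{lemma}
\begin{proof}
Fix a large $R$ and let $\lam_0=R^{1-d}$, so that $\lam_1\leq1/R$ on $W$. Put $t=r/(6\max|a|)$ and
\[
S(w)=\{y\in Q(w,Rt):|\lp(y,w)|\leq t\},\qquad w\in W.
\]
By \eqref{eq_chart} and Lemma \ref{lem_blow}, for small $t$ the set $S(w)$ contains the box given, in the chart at $w$, by
\[
|y_1|^2\leq cRt,\qquad|y_j|^2\leq ct\quad(1<j<d),\qquad|\ima\lp(y,w)|\leq ct.
\]
Here $c$ is independent of $R$. A maximal disjoint family $\{S(w^j)\}$ thus has at most $Ct^{-d}/R\leq\eps r^{-d}$ members.

Given $x\in W$, there are $j$ and $y\in S(x)\cap S(w^j)$. Then $q(x,w^j)\leq CRt$. Lemma \ref{lem_blow} at $p=y$ and the Kor\'anyi triangle inequality give $|\lp(x,w^j)|\leq4t+o(t)$. By $(ii)$, $|f(x,w^j)|<r$ for small $r$. This inequality persists near $x$.
\end{proof}

\noindent{\bf Cuts Defined by the Bergman Kernel.} For the rest of this section, $\Om$ and $K$ are as in Theorem \ref{thm_berg}. For $z$ near $\bOm$, let $\Delta(z)$ be the polydisc centred at $z$ with radii $c\sqrt{h(z)},\dots,c\sqrt{h(z)},c\,h(z)$ in the unitary coordinates at $\pi z$. We take $c$ so small that $h\asymp h(z)$ on $\Delta(z)\subset\Om$. The maximum principle and (G1) give
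\begin{equation}\label{eq_sup}
K(z,z)\leq\max_{\xi\in\bOm}|K(z,\xi)|\leq Ch(z)^{-d-1}.
\end{equation}
We measure degeneracy by the bounded function
\[
\theta(z)=K(z,z)h(z)^{d+1}.
\]

Let $G_w$ be the pluricomplex Green function of $\Om$ with pole $w$. It is continuous, tends to $0$ at $\bOm$ \cite{De}, and satisfies $G_w(y)\geq\log(|y-w|/\diam\Om)$. We need five known estimates. The first two are stated in the literature for $\varphi=0$, but the weight changes $K(z,z)$ only by a bounded factor.
\begin{itemize}
\item[(E1)] $K(z,z)\geq c\,h(z)^{-2}$, by the Ohsawa--Takegoshi theorem \cite{OT}.
\item[(E2)] $K(z,z)\vol\{G_z<-1\}\geq c$; see \cite[(1)]{BZ}.
\item[(E3)] There is an $\alpha>0$ such that
\[
|G_w(y)|\leq C\Big(\frac{h(y)}{h(w)}\Big)^\alpha\log\frac C{h(w)}\qquad\text{if } h(y)\leq h(w)/2.
\]
This follows on comparing $G_w$, outside $\bbb(w;h(w)/2)$, with a multiple of a Diederich--Forn\ae ss exhaustion function; see \cite{Bl05}.
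\item[(E4)] $\min_{\{G_w=-T\}}|G_z|^d\leq d!\,T^{d-1}|G_w(z)|$ for $z\neq w$ and $T>0$. This is B\l ocki's inequality $\int|u|^d(dd^cv)^d\leq d!\,\|v\|_\infty^{d-1}\int|v|(dd^cu)^d$ \cite{Bl93} for $u=G_z$ and $v=\max\{G_w,-T\}$. Its use to exchange the two variables of the Green function is due to Herbort \cite{He}; see also \cite{Bl05}.
\item[(E5)] If $\psi<1$ is plurisubharmonic on $\bbb(0;1)$ and $\psi(0)=0$, then $\int_{\bbb(0;1/2)}e^{-\psi}\leq C$ \cite[\S4.4]{Ho}.
\end{itemize}

\begin{lemma}\label{lem_diag}
For $z\in\Om$ near $\bOm$,
\begin{equation}\label{eq_theta}
c\,h(z)^{d-1}\leq\theta(z)\leq C\big(\lam(\pi z)+h(z)^{1/3}\big).
\end{equation}
If $\lam(\pi z)\geq h(z)^{1/7}$, then $z$ is the centre of a holomorphically embedded polydisc $\Pi\subset\{h(z)/2<h<2h(z)\}$ such that the concentric polydisc $\frac12\Pi$ has volume at least $c/K(z,z)$.
\end{lemma}
\begin{proof}
The first inequality is (E1). Write $h=h(z)$, $p=\pi z$ and $\lam=\lam(p)$. In the holomorphic coordinates $\zeta=(y_1,\dots,y_{d-1},-2\lp(y,p))$ near $p$, the point $z$ is $(0,h+O(h^2))$, and
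\begin{equation}\label{eq_normal}
\rho=-\rea\zeta_d+\sum_{j<d}\lam_j|\zeta_j|^2+O\big(|\zeta_d||\zeta|+|\zeta|^3\big).
\end{equation}
Let $\Pi$ be the polydisc in these coordinates with centre $z$ and radii $c\,h^{1/2}(\lam_j+h^{1/3})^{-1/2}$ for $j<d$, and $ch$ for $j=d$. If $c$ is small, then $h/2<-\rho<2h$ on $\Pi$. Moreover,
\[
\vol\Pi\asymp\vol\tfrac12\Pi\geq c\,h^{d+1}/(\lam+h^{1/3}).
\]
The mean value inequality gives $K(z,z)\leq C/\vol\Pi$, which proves \eqref{eq_theta}.

Now let $\lam\geq h^{1/7}$. It suffices to show that $K(z,z)\geq c\lam h^{-d-1}$. Each $\lam_j$ is at least $c\lam$. So, for a small $c_1$, \eqref{eq_normal} gives
\[
\tfrac12\sum\lam_j|\zeta_j|^2\leq\rea\zeta_d+\tfrac12|\zeta_d|\qquad\text{on }\Om\cap\{|\zeta|\leq c_1\lam\}.
\]
On this set, therefore, $|\zeta_d+h|\geq\frac12(|\zeta_d|+h)$ and $\sum\lam_j|\zeta_j|^2\leq3|\zeta_d|$.

Put $g=(h/(\zeta_d+h))^{2d+2}$. Let $\chi$ be a cutoff supported in $\{|\zeta|<c_1\lam\}$, equal to $1$ for $|\zeta|\leq c_1\lam/2$, with $|\nabla\chi|\leq C/\lam$. Integrating first in $\zeta_1,\dots,\zeta_{d-1}$, we find $\|\chi g\|_{L^2(\Om)}^2\leq Ch^{d+1}/\lam$. At points of $\Om$ where $\dbar\chi\neq0$ we have $|\zeta_d|\geq c\lam^3$, so that $|g\dbar\chi|\leq Ch^{(8d+7)/7}\leq Ch^{d+1}$. H\"ormander's theorem solves $\dbar v=g\dbar\chi$ with $\|v\|_{L^2}\leq Ch^{d+1}$. As $v$ is holomorphic on $\bbb(z;h/2)$, we get $|v(z)|\leq Ch$, while $|g(z)|\geq c$. The holomorphic function $\chi g-v$ gives the required bound for $K(z,z)$.
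\end{proof}

The next lemma is the main step. At depth $\tau$, a strongly pseudoconvex domain calls for about $\tau^{-d}$ sources. We gain a factor $\theta$, up to powers of $\log(1/\theta)$.

\begin{lemma}\label{lem_key}
There is a $k>0$ such that the following holds for all sufficiently small $\tau,\vt>0$. Let $L=\log(1/\vt)$ and
\[
E=\{z\in\Om:\tau\leq h(z)\leq2\tau,\ \vt\leq\theta(z)\leq2\vt\}.
\]
Then there are at most $L^k\vt\tau^{-d}$ points $\xi^j\in\bOm$ such that
\[
\max_j|K(z,\xi^j)|\geq L^{-k}\vt\tau^{-d-1}\qquad\text{for all } z\in E.
\]
\end{lemma}
\begin{proof}
We may assume that $E\neq\emptyset$. Then $\vt\tau^{-d}\geq1$ by \eqref{eq_theta}. Put
\[
\eps=\vt^{8d+8},\qquad\eta=L^{-2d},\qquad D=\{y\in\Om:h(y)>\eps^2\tau\}.
\]
Say that $w\in\Om$ \emph{controls} $z$ if $|g(z)|\leq e^{-\eta N}\sup_D|g|$ for every $N\geq1$ and every holomorphic function $g$ on $\Om$ that vanishes to order at least $N$ at $w$.

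\smallskip
{\bf 1.} We show that each $z\in E$ is controlled by all points of a measurable set $A_z$ with
\begin{equation}\label{eq_Az}
\vol A_z\geq c\,\tau^{d+1}/\vt,\qquad A_z\subset Y:=\{y\in\Om:h(y)\leq L^{k_1}\tau\},
\end{equation}
where $k_1$ is a constant. If $\lam(\pi z)\geq h(z)^{1/7}$, take $A_z=\frac12\Pi$ from Lemma \ref{lem_diag}. The Schwarz lemma on $\Pi\subset D$ gives $|g(z)|\leq2^{-N}\sup_D|g|$, as required.

Otherwise \eqref{eq_theta} gives $\vt\leq C\tau^{1/7}$, so $\tau\geq\vt^8$. By (E2), the set $S=\{G_z<-1\}$ satisfies
\[
\vol S\geq c\,\tau^{d+1}/\vt\geq c\,\eps/\vt.
\]
Divide $\C^d$ into cubes of diameter $\eps/10$. Remove from $S$ the point $z$, the points with $h\leq\eps$, and the cubes in which $S$ has relative volume less than $\eps$. This removes a volume of at most $C\eps$. The remaining set $A_z$ therefore has the volume stated in \eqref{eq_Az}.

Let $w\in A_z$ and $|y-w|\leq\eps/10$, with $y\neq z$. Apply (E5), rescaled to $\bbb(y;\eps/2)\subset\Om$, to the function $1+G_z/|G_z(y)|$. The ball $\bbb(y;\eps/4)$ contains the cube of $w$, so $\eps\exp(1/|G_z(y)|)\leq C$. Thus $|G_z|\geq c/L$ on the closure of $\bbb(w;\eps/10)$. This closed ball contains $\{G_w=-T\}$ for $T=\log(10\diam\Om/\eps)\leq CL$. Now (E4) gives
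\begin{equation}\label{eq_swap}
|G_w(z)|\geq cL^{1-2d}\geq2\eta.
\end{equation}
By \eqref{eq_swap} and (E3), either $h(w)\leq4\tau$ or $2\eta\leq CL(\tau/h(w))^\alpha$. Hence $w\in Y$ for a suitable $k_1$.

By (E3) again, $|G_w|\leq CL\eps^\alpha<\eta$ on $\{h\leq\eps^2\}$. So $O=\{G_w<-\eta\}$ is relatively compact in $D$. Let $g$ vanish to order $N$ at $w$, with $|g|\leq1$ on $D$, and put $u=N^{-1}\log|g|-\eta$. Then $u\leq G_w$ on $\partial O$. The function equal to $\max\{u,G_w\}$ on $O$ and to $G_w$ elsewhere is negative and plurisubharmonic, with a logarithmic pole at $w$. It is therefore at most $G_w$. By \eqref{eq_swap}, $u(z)\leq-2\eta$, which says that $w$ controls $z$.

\smallskip
{\bf 2.} Next, we attach a few boundary points to each $w\in\Om$. Let $N=\lceil L^{2d+2}\rceil$. The $(N-1)$-jets at $w$ of the functions $K(\cdot,\xi)$, $\xi\in\bOm$, form a compact set whose span has dimension at most $N^d$. As in Auerbach's lemma, choose points $\xi^j\in\bOm$ whose jets form a basis of the span with determinant of maximal modulus. By Cramer's rule, for each $\xi\in\bOm$ there are $c_j$ with $|c_j|\leq1$ such that
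\[
g=K(\cdot,\xi)-\sum c_jK(\cdot,\xi^j)
\]
vanishes to order $N$ at $w$. By \eqref{eq_sup}, $\sup_D|g|\leq CN^d(\eps^2\tau)^{-d-1}$. Also, $e^{-\eta N}\leq e^{-L^2}=\vt^L$. If $w$ controls $z\in E$, it follows that $|g(z)|\leq\vt^2\tau^{-d-1}$. Choosing $\xi$ with $|K(z,\xi)|\geq K(z,z)$, we obtain
\begin{equation}\label{eq_good}
\max_j|K(z,\xi^j)|\geq cN^{-d}\vt\tau^{-d-1}.
\end{equation}

\smallskip
{\bf 3.} Finally, we choose the points $w$ at random and repair the omissions, as in Rogers' covering argument \cite{Ro}. Let $Z\subset E$ be a maximal set for which the concentric polydiscs $\vt^2\Delta(z)$, $z\in Z$, are disjoint. Comparing volumes gives $\#Z\leq C\vt^{-4d}\tau^{-d}$. By \eqref{eq_sup} and the Schwarz lemma, each $K(\cdot,\xi)$ oscillates by at most $C\vt^2\tau^{-d-1}$ on $\vt^2\Delta(z)$, for every $z\in E$. It is therefore enough to achieve \eqref{eq_good} on $Z$.

Choose $\lceil L^{k_1+3}\vt\tau^{-d}\rceil$ independent uniform points of $Y$. We have $\vol Y\leq CL^{k_1}\tau$, so by \eqref{eq_Az} they all miss a given $A_z$ with probability at most $e^{-L^2}$. For some choice, at most $e^{-L^2}\#Z\leq\vt\tau^{-d}$ points of $Z$ are left uncontrolled. Take the boundary points attached in Step 2 to the chosen points. For each uncontrolled $z\in Z$, add one point $\xi$ with $|K(z,\xi)|\geq K(z,z)$. This proves the lemma, for a large enough $k$.
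\end{proof}

\begin{lemma}\label{lem_weakK}
Let $F=|K|^{-1/(d+1)}$. There are a constant $C_0$ and open sets $\Om_r$, $r>0$, with $\{h>C_0r\}\subset\Om_r\Subset\Om$, that have the following property. For each $\eps>0$ there is a $\lam_0>0$ such that, for small $r$, at most $\eps r^{-d}$ cuts of size $r$ cover
\[
\partial\Om_r\setminus\{z:\lam(\pi z)\geq\lam_0,\ h(z)\leq C_0r\lam(\pi z)^{1/(d+1)}\}.
\]
\end{lemma}
\begin{proof}
Fix $\beta$ with $\frac1{d+1}<\beta<\frac1d$, and let $\Om_r=\{z\in\Om:h(z)>r\theta(z)^\beta\}$. The two inclusions hold because $c\,h^{d-1}\leq\theta\leq C$ and $\beta(d-1)<1$.

Let $\vt_0$ be small, and let $\vt=2^{-i}\vt_0$, $i\geq1$. The part of $\partial\Om_r$ where $\vt\leq\theta\leq2\vt$ lies in the set $E$ of Lemma \ref{lem_key}, with $\tau=r\vt^\beta$. That lemma provides at most $L^k\vt^{1-\beta d}r^{-d}$ sources for which
\[
\max_j|K(\cdot,\xi^j)|\geq L^{-k}\vt^{1-\beta(d+1)}r^{-d-1}\geq r^{-d-1}\qquad\text{on }E.
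\]
The cuts of size $r$ at these sources cover $E$. Since $\beta d<1$, the total number of sources over all $i$ is at most $\eps r^{-d}$ if $\vt_0$ is small.

At the remaining points of $\partial\Om_r$ we have $\theta>\vt_0$ and $h\leq Cr$. For small $r$, \eqref{eq_theta} then gives $\theta(z)\leq C\lam(\pi z)$, with $C$ independent of $\vt_0$. Hence $\lam(\pi z)\geq\vt_0/C=:\lam_0$, and $h(z)=r\theta(z)^\beta\leq C_0r\lam(\pi z)^{1/(d+1)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_berg}}\label{sec_proofs}
Put $\Lambda=\kappa\mu(\bOm)>0$, and define $t_n$ by $nt_n^d=\Lambda/(d+1)$. By \eqref{eq_kappa} and the relation between $\mu$ and $\sigma_\Om$, the right-hand side of \eqref{eq_main} equals $\frac d{d+1}\Lambda t_n$.

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_berg}]
{\bf 1.} We construct polyhedra $P_t$, which are full in the case of Theorem \ref{thm_main}, such that
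\begin{equation}\label{eq_constr}
\vol(\Om\setminus P_t)+t^{d+1}N(P_t)\leq(\Lambda+o(1))t\qquad\text{as } t\to0.
\end{equation}
It suffices to obtain the bound $(\Lambda+C\eps)t$ for each $\eps\in(0,1)$ and small $t$, with $C$ independent of $\eps$. Let $\eta$ be given by Lemma \ref{lem_upper}.

For Theorem \ref{thm_main}, put $r=\eps t$. Lemma \ref{lem_weakf}, with $\eps^{d+1}$ in place of $\eps$, gives $\lam_0$ and at most $\eps t^{-d}$ cuts of size $r$. By (G1), they cost at most $C\eps t$. Add the cuts of Lemma \ref{lem_upper} for $J=\{\lam\geq\lam_0\}$. Together, these cuts cover all points of $\Om$ near $\bOm$. Their complement is the required full polyhedron.

For Theorem \ref{thm_berg}, put $r=\eps_1t$, where $\eps_1=\min\{\eps,\eta/C_0\}$. Lemma \ref{lem_weakK}, with $\eps\eps_1^d$ in place of $\eps$, gives $\lam_0$ and cuts of total cost at most $C\eps t$. Add the cuts of Lemma \ref{lem_upper} for $J=\{\lam\geq\lam_0\}$. The resulting family $\fam$ covers $\partial\Om_r$. Hence $P_t=\Om_r\setminus\bigcup\fam$ is open and closed in $\Om\setminus\bigcup\fam$, and is a polyhedron. As $\vol(\Om\setminus\Om_r)\leq C\eps t$, it satisfies the required bound.

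\smallskip
{\bf 2.} We deduce the upper bound in \eqref{eq_main}. Let $(x,y)$ be a limit point of $(\vol(\Om\setminus P_t)/t,\ t^dN(P_t))$ as $t\to0$. By \eqref{eq_constr}, $x+y\leq\Lambda$. Lemma \ref{lem_lower}, applied to $P_t$ with $U=\C^d$ and parameter $ut$, gives
\[
x+u^{d+1}y-\Lambda u\geq0\qquad\text{for all } u>0.
\]
The left-hand side thus has minimum $0$ at $u=1$. Differentiating, we find $y=\Lambda/(d+1)$ and $x=d\Lambda/(d+1)$. So, for $t=(1+\eps)t_n$ and large $n$, the polyhedron $P_t$ has at most $n$ cuts, and $\vol(\Om\setminus P_t)\sim(1+\eps)\frac d{d+1}\Lambda t_n$. Since cuts may be repeated, $P_t\in\mathcal P_n$.

\smallskip
{\bf 3.} For the lower bound, consider any polyhedra with $n$ cuts whose complements in $\Om$ have volume $O(t_n)$. Lemma \ref{lem_lower}, with $U=\C^d$, shows that these volumes are at least
\[
(\Lambda-o(1))t_n-nt_n^{d+1}=\Big(\frac d{d+1}\Lambda-o(1)\Big)t_n.\qedhere
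\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_equi}]
Pass to a subsequence along which the empirical measures tend to $\nu_1$, and the normalized Lebesgue measures tend to $\nu_2$. Both limits are probability measures on $\cOm$. Put $\nu=\mu/\mu(\bOm)$. Apply Lemma \ref{lem_lower} with $t=ut_n$, and let $U$ decrease to an arbitrary compact set. This gives the inequality of measures
\[
u^{d+1}\nu_1+d\cdot\nu_2\geq(d+1)u\,\nu,\qquad u>0.
\]
At $u=1$ the total masses agree, so equality holds on every Borel set. Differentiation at $u=1$ gives $\nu_1=\nu$, and then $\nu_2=\nu$.
\end{proof}

\section{Appendix: The Bergman Kernel at the Boundary}
Let $\Om$, $\varphi$, $\Pj$ and $K$ be as in Theorem \ref{thm_berg}. Put $m=d+1$, so that $W^m(\Om)\subset\cont(\cOm)$, and write $\|\cdot\|_j$ for the norm of $W^j(\Om)$. We recall three results.
\begin{itemize}
\item (Kohn \cite{Ko}; see \cite[\S6.1]{CS}.) For each $N$, the equation $\dbar v=\omega$, for $\dbar$-closed $(0,k)$-forms $\omega$ on $\Om$, has a linear solution operator that is bounded in both $L^2$ and $W^N$.
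\item (Bell \cite{Be81}.) On a smooth bounded domain $D$, there is a linear differential operator $\mathcal B$, with coefficients smooth on $\overline D$, such that for sufficiently smooth $u$ we have $\mathcal Bu\in W_0^m(D)$, and $u-\mathcal Bu$ is orthogonal to the Bergman space. The weighted version follows on conjugating by $e^\varphi$.
\item (Fefferman \cite{Fe74}; Engli\v s \cite{En} for weights.) If $D$ is smooth, bounded and strongly pseudoconvex, its weighted kernel $K_D$ is smooth on $\overline D\times\overline D$ off the boundary diagonal. Near that diagonal, $K_D=A_1\psi^{-d-1}+A_2\log\psi$. Here $A_1,A_2$ are smooth, $A_1$ has no zeros, and $\psi(z,w)=-\lp(z,w)+O(|z-w|^3)$ for $w\in\partial D$, where $\lp$ is a Levi polynomial of $D$.
\end{itemize}

\begin{lemma}\label{lem_gauge}
The kernel $K$ extends continuously to $\Om\times\cOm$, and $F=|K|^{-1/(d+1)}$ is a gauge.
\end{lemma}
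\begin{proof}
Let $\phi_z\in\cont_c^\infty(\Om)$ be real, have integral $1$, and be invariant under the rotations about $z$ in each variable of a unitary coordinate system, with support in a polydisc in $\Om$ centred at $z$. The mean value property gives $K(\cdot,z)=\Pj(e^\varphi\phi_z)$. Taking translates of one such function, we see from \eqref{eq_reg} that $z\mapsto K(\cdot,z)\in\cont(\cOm)$ is continuous. The extension follows by Hermitian symmetry.

\smallskip
{\bf 1.} To prove (G1), we may take $z$ near $\bOm$. Write $h=h(z)$ and $g=K(\cdot,z)$. Scaling $\phi_z$ to the polydisc $\Delta(z)$ of Section \ref{sec_weak}, we get
\[
\|g\|_0\leq Ch^{-m/2},\qquad\|g\|_m\leq Ch^{-3m/2}.
\]
The mean value inequality on $\Delta(y)$ gives $|u(y)|\leq Ch(y)^{-m/2}\|u\|_0$ for holomorphic $u$. Let $\gamma(r)$ be the value of $g$ at distance $r$ along the inner normal at $\xi\in\bOm$. The last bound and Cauchy's estimates give
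\[
|\gamma^{(j)}(h)|\leq Ch^{-m/2-j}\|g\|_0\quad(j<m),\qquad|\gamma^{(m)}(r)|\leq Cr^{-m/2}\|g\|_m.
\]
By Taylor's formula at $r=h$,
\[
|K(\xi,z)|\leq Ch^{-m/2}\|g\|_0+C\|g\|_m\int_0^hr^{m/2-1}\,dr\leq Ch^{-d-1}.
\]

\smallskip
{\bf 2.} Conditions (G3) and (G4) follow from a localization of $K$; compare \cite{Be86} and \cite{HHL} for unweighted kernels. Let $p\in\Gamma$. Choose a smooth strongly pseudoconvex domain $D\subset\Om$ that agrees with $\Om$ in a ball $V$ about $p$. Let $\chi\in\cont_c^\infty(V)$ equal $1$ near $p$. For $w\in\Om$ near $p$, let $g$ be $K_D(\cdot,w)$, extended by zero. Then $K(\cdot,w)=\Pj g$.

Uniformly in such $w$, the function $(1-\chi)g$ is bounded in $\cont^\infty(\overline D)$. Applying Bell's operator on $D$ does not change its image under $\Pj$, and makes its extension by zero bounded in $W^m(\Om)$. So $\Pj((1-\chi)g)$ is bounded in $W^m(\Om)$. Likewise, Kohn's solution of $\dbar v=g\dbar\chi$ is bounded in $W^m(\Om)$, and $\Pj(\chi g)=\chi g-v+\Pj v$. Therefore
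\[
K(z,w)=\chi(z)K_D(z,w)+O(1)\qquad\text{for $z\in\Om$ and $w\in\Om$ near $p$.}
\]
By continuity, this persists when one variable lies on $\bOm$. With Hermitian symmetry, it gives (G3). With \eqref{eq_levi} and the expansion of $K_D$, it gives (G4).

\smallskip
{\bf 3.} Suppose that (G2) fails at a boundary point, which we take to be $0$. Then $K(\cdot,0)$ is bounded and holomorphic. The identity $\Pj\phi(0)=\langle\phi,K(\cdot,0)\rangle$, in the weighted inner product, holds for $\phi\in\cont_c^\infty(\Om)$. By \eqref{eq_reg}, it holds for $\phi\in W_0^m(\Om)$. Taking $\phi=\mathcal Bu$, we find an $N\geq m$ such that
\begin{equation}\label{eq_bpe}
|u(0)|\leq C\|u\|_0\qquad\text{for all holomorphic } u\in W^N(\Om).
\end{equation}
We contradict this by a Koszul complex argument of the kind used in \cite{HS}.

Let $\nu$ be the inner unit normal at $0$. Choose a ball $V$ about $0$ with $(\cOm\cap\overline V)+r\nu\subset\Om$ for small $r>0$, and $\chi\in\cont_c^\infty(V)$ equal to $1$ near $0$. The function $g_r(z)=K(z+r\nu,r\nu)/K(r\nu,r\nu)$ is holomorphic near $\cOm\cap\overline V$, and $g_r(0)=1$. By (E1), its norm in $L^2(\Om\cap V)$ is $O(r)$.

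Work in the exterior algebra generated by the $d\bar z_j$ and symbols $e_1,\dots,e_d$. Let $\iota$ be the antiderivation with $\iota e_j=z_j$ and $\iota\,d\bar z_j=0$. Then $\iota^2=0$ and $\iota\dbar=-\dbar\iota$. Put $\beta=|z|^{-2}\sum\bar z_je_j$ and
\[
\omega_0=\chi g_r,\qquad\omega_k=g_r\,\beta\wedge(\dbar\beta)^{k-1}\wedge\dbar\chi\quad(k\geq1).
\]
These forms are smooth on $\cOm$ and have $L^2$ norm $O(r)$. They satisfy $\dbar\omega_k=\iota\omega_{k+1}$ and $\omega_{d+1}=0$. Set $v_{d+1}=0$, and use Kohn's operator to solve
\[
\dbar v_k=\omega_k+\iota v_{k+1},\qquad k=d,\dots,1.
\]
Each right-hand side is $\dbar$-closed by the previous step. For the same reason, $u=\omega_0+\iota v_1\in W^N(\Om)$ is holomorphic. We have $\|u\|_0=O(r)$. On the other hand, $u(0)=1$, since $\iota v_1$ is a combination of the $z_j$ with coefficients continuous on $\cOm$. This contradicts \eqref{eq_bpe} for small $r$.
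\end{proof}

\begin{thebibliography}{99}
\bibitem{AGY} S. Athreya, P. Gupta and D. Yogeshwaran, \emph{Volume approximation of strongly $\C$-convex domains by random polyhedra}, arXiv:2203.12444.
\bibitem{Ba92} D. E. Barrett, \emph{Behavior of the Bergman projection on the Diederich--Forn\ae ss worm}, Acta Math. 168 (1992).
\bibitem{Ba06} D. E. Barrett, \emph{A floating body approach to Fefferman's hypersurface measure}, Math. Scand. 98 (2006).
\bibitem{Be81} S. Bell, \emph{Biholomorphic mappings and the $\dbar$-problem}, Ann. of Math. 114 (1981).
\bibitem{Be86} S. Bell, \emph{Differentiability of the Bergman kernel and pseudo-local estimates}, Math. Z. 192 (1986).
\bibitem{Bl93} Z. B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993).
\bibitem{Bl05} Z. B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. 357 (2005).
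\bibitem{BZ} Z. B\l ocki and W. Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. 21 (2015).
\bibitem{BS} H. P. Boas and E. J. Straube, \emph{Global regularity of the $\dbar$-Neumann problem: a survey of the $L^2$-Sobolev theory}, in Several Complex Variables, MSRI Publ. 37, 1999.
\bibitem{Bo} K. B\"or\"oczky, Jr., \emph{Approximation of general smooth convex bodies}, Adv. Math. 153 (2000).
\bibitem{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP, 2001.
\bibitem{De} J.-P. Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. 194 (1987).
\bibitem{DI} M. Di Marco and M. Iacobelli, \emph{Quantization of measures in Carnot groups}, arXiv:2606.09373.
\bibitem{En} M. Engli\v s, \emph{Toeplitz operators and weighted Bergman kernels}, J. Funct. Anal. 255 (2008).
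\bibitem{Fe74} C. Fefferman, \emph{The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math. 26 (1974).
\bibitem{Fe79} C. Fefferman, \emph{Parabolic invariant theory in complex analysis}, Adv. Math. 31 (1979).
\bibitem{GG} S. Glasauer and P. M. Gruber, \emph{Asymptotic estimates for best and stepwise approximation of convex bodies III}, Forum Math. 9 (1997).
\bibitem{Gr} P. M. Gruber, \emph{Asymptotic estimates for best and stepwise approximation of convex bodies II}, Forum Math. 5 (1993).
\bibitem{Gu} P. Gupta, \emph{Volume approximations of strongly pseudoconvex domains}, J. Geom. Anal. 27 (2017); arXiv:1412.8253.
\bibitem{HS} M. Hakim and N. Sibony, \emph{Spectre de $A(\cOm)$ pour des domaines born\'es faiblement pseudoconvexes r\'eguliers}, J. Funct. Anal. 37 (1980).
\bibitem{He} G. Herbort, \emph{The pluricomplex Green function on pseudoconvex domains with a smooth boundary}, Internat. J. Math. 11 (2000).
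\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{HHL} C.-Y. Hsiao, X. Huang and X. Li, \emph{Localization of Bergman kernels and the Cheng--Yau conjecture on real analytic pseudoconvex domains}, arXiv:2604.05542.
\bibitem{Ko} J. J. Kohn, \emph{Global regularity for $\dbar$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. 181 (1973).
\bibitem{LL} E. H. Lieb and J. L. Lebowitz, \emph{The constitution of matter: existence of thermodynamics for systems composed of electrons and nuclei}, Adv. Math. 9 (1972).
\bibitem{Lu} M. Ludwig, \emph{Asymptotic approximation of smooth convex bodies by general polytopes}, Mathematika 46 (1999).
\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\bibitem{Ro} C. A. Rogers, \emph{A note on coverings}, Mathematika 4 (1957).
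\end{thebibliography}
\end{document}
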